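\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Test spaces for superreflexivity are almost Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $n$-point subset of a test space for superreflexivity, with aspect ratio $R$, has Euclidean distortion $O(C^{\log^*n}\log R)$. If the test space is a graph of bounded degree, for example a finitely generated group, it follows that its balls of radius $r$ have Euclidean distortion at most $(\log r)^{1+o(1)}$ and that its Hilbert compression exponent is $1$. We also prove that a Banach space is nonsuperreflexive if and only if it contains, with bounded distortion, finite graphs of minimum degree at least $3$ and arbitrarily large girth. By the first result, this characterization fails for graphs of bounded degree.
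\end{abstract}

\section{Introduction}

The Ribe program seeks metric descriptions of local properties of Banach spaces. It began with Bourgain's characterization of superreflexivity by binary trees \cite{Bou86}, which is the model for the following notion.

\begin{definition}[\cite{Ost13}]
A family of metric spaces is a set of {\it test spaces for superreflexivity} if the Banach spaces into which its members embed with uniformly bounded distortions are exactly the nonsuperreflexive ones.
\end{definition}

Examples include diamond and Laakso graphs \cite{JS09}, their multibranching versions \cite{OR17}, nonelementary hyperbolic groups \cite{Ost14}, and the lamplighter groups $\Z_2\wr\Z_n$ and $\Z_2\wr\Z$ \cite{OR18}; see \cite{GRR26} for further lamplighter spaces. Ostrovskii asked which finitely generated groups are test spaces \cite[Problem 2.44]{Ost16}. The examples just listed fail to embed into Hilbert space only by a logarithmic factor. Our purpose is to show that this is forced.

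We denote by $c_2(A)$ the least distortion of an embedding of $A$ into Hilbert space. The {\it aspect ratio} of a finite metric space is its diameter divided by its least nonzero distance. Logarithms are binary, and $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value $\le1$.

A test space embeds into $L_1$. This gives $c_2(A)=O(\sqrt{\log n})$ for its $n$-point subsets \cite{CNR24}, and hence the bound $O(\sqrt r)$ for balls of radius $r$ in a group. We use instead the nonreflexive interpolation space $Y=(v_1,\ell_\infty)_{1/2,2}$ of Pisier and Xu \cite{PX87}, in the continuous form defined in Section~\ref{S:count}. Its $n$-dimensional subspaces can be at distance of order $\log n$ from Euclidean space, so an estimate for the linear span of $A$ gives nothing beyond the bound $O(\log n)$ valid for all metric spaces \cite{Bou85}. Our main result shows that nonlinear maps do much better.

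\begin{theorem}\label{T:main}
There are a nonreflexive Banach space $Y$ and a constant $C$ such that, for $n,R\ge2$, every $n$-point set $A\subset Y$ of aspect ratio at most $R$ satisfies
\[c_2(A)\le C^{\log^*n}\log R .\]
Consequently the same estimate holds, up to a constant factor, in every set of test spaces for superreflexivity.
\end{theorem}

\begin{corollary}\label{C:graphs}
For $k\ge3$ and $\ep>0$ there is $B=B(k,\ep)$ with the following property. Let $\Gamma$ be a connected graph of maximum degree at most $k$ which embeds into $Y$ with distortion $D$.
\begin{enumerate}
\item[{\rm(a)}] Every $S\subset\Gamma$ of diameter at most $r$, $r\ge2$, has $c_2(S)\le BD(\log r)^{1+\ep}$.
\item[{\rm(b)}] There is a Lipschitz map $\psi:\Gamma\to\ell_2$ with $\|\psi(x)-\psi(y)\|\ge d/(\log d)^{3/2+\ep}$ whenever $d=d_\Gamma(x,y)\ge2$.
\item[{\rm(c)}] If $\Gamma$ is finite, of minimum degree at least $3$ and of girth $g$, then $D\ge\sqrt g/(B(\log g)^{1+\ep})$.
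\end{enumerate}
\end{corollary}

Thus a finitely generated group which is a test space for superreflexivity has Hilbert compression exponent $1$. It is therefore exact \cite{GK04}, and if it is amenable, then its simple random walks have zero speed \cite{NP08}. This is a necessary condition in Ostrovskii's problem and not a full solution: the Heisenberg group has compression exponent $1$ but does not embed into $L_1$ \cite{CK10}.

Linial, Magen and Naor \cite{LMN02} proved that regular graphs of degree at least $3$ and girth $g$ have Euclidean distortion $\Omega(\sqrt g)$, whereas in $\ell_1$ the distortion of such graphs can stay bounded \cite{Ost12}. Their argument works in every space of nontrivial Markov type, and it was recently shown that these are exactly the superreflexive spaces \cite{OAI26}. Part (c) says that, for bounded degrees, nearly the Euclidean bound holds in a space of trivial Markov type. When degrees are unrestricted, girth detects superreflexivity exactly.

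\begin{theorem}\label{T:girth}
A Banach space $X$ is nonsuperreflexive if and only if there are finite connected graphs of minimum degree at least $3$ and arbitrarily large girth which embed into $X$ with uniformly bounded distortions. The bound on the distortions can be taken to be an absolute constant.
\end{theorem}

The graphs in this theorem depend on $X$. The theorem strengthens the result of \cite{OAI26}, and the first step of its proof is adapted from that paper.

\begin{remark}
In Theorem~\ref{T:main}, no nonsuperreflexive space allows $(\log R)^{1-\ep}$ in place of $\log R$. Indeed, such a space has $m$-dimensional subspaces through which the $m\times m$ summation operator factors boundedly. They have Euclidean distortion $\Omega(\log m)$ \cite{KP70}, and so do $m^{-O(1)}$-nets of their unit balls \cite{GNS12}. For test spaces themselves we do not know whether the exponent can be lowered to $1/2$, the value for trees.

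The dependence on $n$ cannot be removed. Consider the sums of $k$ distinct functions $F_j$ from Section~\ref{S:count}. They form a set of aspect ratio $O(k)$. Interlacing sums are at distance $O(\sqrt k)$ and successive sums are at distance at least $k$. By Kalton's concentration theorem \cite{Kal07}, large finite subsets have Euclidean distortion $\Omega(\sqrt k)$.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}

We write $\lesssim$ and $\approx$ for inequalities up to absolute constant factors. In this section $h$ and $H$ range over integer powers of $2$.

\subsection{Outline of the proof}

The elements of $Y$ are functions on $[0,1]$, and the squared norm counts oscillations, an oscillation of height $h$ having weight $h^2$ (Step 1). For each function $F$ and each height $H$ we place markers in $[0,1]$, a few for each oscillation of that height. The coordinates of the embedding are the increments of $F$ between neighboring markers.

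The difficulty is that nearby functions must use exactly the same markers, since different markers give orthogonal coordinates. In Step 2 we construct a rule which selects a point inside an oscillation and takes few values under perturbation. The factor $C^{\log^*n}$ comes from this rule. In Step 3 we turn the rule into Lipschitz weights and prove the upper estimate. In the final step we recover each oscillation of $F-G$ from a chain of $O(\log R)$ markers.

\subsection{Step 1}\label{S:count}

All functions $F$ below are continuous and piecewise linear on $[0,1]$, with $F(0)=0$. For $I=[s,t]$ put $|F|_I=|F(t)-F(s)|$. A {\it packing} is a finite family of closed intervals with disjoint interiors. Let $V_m(F)$ be the supremum of $\sum_I|F|_I$ over packings with at most $m$ members, and let $Y$ be the completion for the norm
\[\|F\|^2=\sum_{k\ge0}2^{-k}V_{2^k}(F)^2 .\]
This norm dominates the supremum norm. Let $F_j$ increase from $0$ to $1$ on $[1-2^{1-j},1-2^{-j}]$ and be constant on each side of this interval. Then $\|F_j\|=\sqrt2$, and $(F_j)$ has no weak cluster point in $C[0,1]$. Hence $Y$ is not reflexive.

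We use the $4$-variation
\[[F]_I=\sup\Big(\sum_J|F|_J^4\Big)^{1/4},\]
where the supremum is over packings in $I$. It is a seminorm in $F$, it is monotone in $I$ and continuous in the endpoints of $I$, and for adjacent intervals
\begin{equation}\label{E:add}
\big([F]_I^4+[F]_J^4\big)^{1/4}\le[F]_{I\cup J}\le[F]_I+[F]_J .
\end{equation}
Let $p_h(F)$ be the largest size of a packing whose members satisfy $|F|_I\ge h$. Define $m_h(F)$ in the same way using $[F]_I\ge h$. Put $E(F)=\sum_hh^2p_h(F)$.

\begin{lemma}\label{L:count}
$E(F)\approx\|F\|^2$ and $\sum_hh^2m_h(F)\le32E(F)$.
\end{lemma}

\begin{proof}
Let $F\ne0$, and let $h_k$ be the largest $h$ with $p_h(F)\ge2^k$. Summing geometric series gives $E(F)\approx\sum_{k\ge0}2^kh_k^2$. In any packing the $2^j$-th largest increment is less than $2h_j$, so
\[2^{k/2}h_k\le2^{-k/2}V_{2^k}(F)\le2\sum_{j\le k}2^{(j-k)/2}\,2^{j/2}h_j .\]
Young's convolution inequality gives the first assertion.

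Let $[F]_I\ge h$, and take a packing in $I$ with $\sum|F|_J^4>h^4/16$. For some $i\ge0$ at least $8^i$ of its members satisfy $|F|_J\ge2^{-i-2}h$, since otherwise the sum would be at most $\sum_{i\ge1}8^i(2^{-i-1}h)^4=h^4/16$. Therefore $m_h(F)\le\sum_{i\ge0}8^{-i}p_{2^{-i-2}h}(F)$. Multiply by $h^2$ and sum over $h$.
\end{proof}

For $t\in[0,1]$ and $v>0$ put
\[e_F(t,v)=\max\{s\in[t,1]:[F]_{[t,s]}\le v\}.\]
Iterating $t\mapsto e_F(t,H)$ from $0$ divides $[0,1]$ into at most $m_H(F)+1$ intervals, which we call the {\it $H$-cells} of $F$. Each cell $K$ has $[F]_K\le H$, with equality except possibly for the last one.

Let $A$ be as in Theorem~\ref{T:main}. By \cite{Bou85} we may assume that $R\le n$. By Lemma~\ref{L:count}, after a translation and a dilation we have $0\in A$ and
\begin{equation}\label{E:norm}
E(F-G)\ge1,\qquad\sum_hh^2m_h(F)\le\rho^2\qquad(F,G\in A,\ F\ne G),
\end{equation}
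where $\rho$ is a power of $2$ and $2\le\rho\lesssim R$. In particular $[F]_{[0,1]}<2\rho$ for $F\in A$.

\subsection{Step 2}

Let $\Q$ be the set of nondecreasing functions $q:[0,1]\to\Z$, and let $\Q_N$ consist of those with $q(1)-q(0)\le N$. Define $d(q,q')$ as the infimum of those $\ep>0$ for which
\[q(u)\le q'(u+\ep)\quad\text{and}\quad q'(u)\le q(u+\ep)\qquad\text{whenever }0\le u\le1-\ep .\]
This is a pseudometric on $\Q$. The next lemma is a deterministic version of the recursion used by Bun, Nissim, Stemmer and Vadhan \cite{BNSV15} for the interior point problem in differential privacy.

\begin{lemma}\label{L:select}
For $N\ge2$ there are a number $L$ with $8\le L\le C^{\log^*N}$ and a map $\tau:\Q_N\to\Z$ such that $q(1/4)\le\tau(q)\le q(3/4)$ for all $q$, and $\tau$ takes at most $L$ values on every set of diameter at most $3/L$.
\end{lemma}

\begin{proof}
Call $\sigma:\Q_N\to\Z$ a {\it $(\delta,m)$-rule} if $q(0)\le\sigma(q)\le q(1)$ for all $q$, and $\sigma$ takes at most $m$ values on every set of diameter less than $\delta$. On $\Q_2$ the map $q\mapsto q(0)$ is a $(1,3)$-rule, because $d(q,q')<1$ implies $q(0)\le q'(1)\le q'(0)+2$.

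Let $N\ge3$ and $J=\lfloor\log N\rfloor+1$, so that $J<N<2^J$. Given a $(\delta,m)$-rule $\sigma'$ on $\Q_J$ with $\delta\le1$, we construct a $(\delta/4,6m)$-rule on $\Q_N$. For $q\in\Q_N$ and $u\in[0,1]$ put
\[I_u(q)=\Big[q\Big(\frac{1-u}4\Big),\,q\Big(\frac{3+u}4\Big)\Big],\]
and let $\nu_q(u)$ be the largest $j\in\{0,\dots,J\}$ such that $I_u(q)$ contains a multiple of $2^j$. Then $\nu_q\in\Q_J$. If $d(q,q')<\ep$ and $u+4\ep\le1$, then $I_u(q)\subset I_{u+4\ep}(q')$. Hence $d(\nu_q,\nu_{q'})\le4d(q,q')$.

Put $j=\sigma'(\nu_q)$. Since $j\le\nu_q(1)$, the interval $I_1(q)=[q(0),q(1)]$ contains a multiple of $2^j$. Let $\sigma(q)$ be such a multiple nearest to $q(1/2)$, so that $|\sigma(q)-q(1/2)|<2^j$. Since $j\ge\nu_q(0)$, the length of $I_0(q)$ is less than $2^{j+1}$. (For $j=J$ use $N<2^J$.)

Let $q$ range over a set of diameter less than $\delta/4$, and fix $q_0$ in this set. Then $j$ takes at most $m$ values. Both $q(1/2)$ and $q_0(1/2)$ lie in $I_0(q)$, so $|\sigma(q)-q_0(1/2)|<3\cdot2^j$. This leaves at most six values of $\sigma(q)$ for each $j$, as required.

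After $k\le\log^*N+O(1)$ steps we obtain a $(4^{-k},3\cdot6^k)$-rule $\sigma$ on $\Q_N$. Put $\tau(q)=\sigma(\tilde q)$, where $\tilde q(u)=q(1/4+u/2)$. The map $q\mapsto\tilde q$ is $2$-Lipschitz, so $L=8^{k+1}$ works.
\end{proof}

We apply the lemma with $N=2^{14}n\rho^2+1$. Since $N\lesssim n^3$, we have $L\le C^{\log^*n}$, with a new absolute constant $C$.

\subsection{Step 3}

Fix $H$. Let $T_H=\{0=t_0<t_1<\dots<t_r=1\}$ consist of the endpoints of the $H$-cells of all functions in $A$. Let $\iota(s)$ be the largest $i$ with $t_i\le s$. For $F\in A$ and $t\in[0,1]$ define the {\it $H$-window} of $F$ at $t$, and an element of $\Q$, by
\[W_F(t)=[t,e_F(t,3H)],\qquad q_{F,t}(u)=\iota\big(e_F(t,(2+u)H)\big).\]
The interval $[t,e_F(t,2H)]$ either ends at $1$ or is not contained in one $H$-cell of $F$. In both cases it meets $T_H$. Therefore
\begin{equation}\label{E:inwindow}
t_i\in W_F(t)\quad\text{whenever }q_{F,t}(0)\le i\le q_{F,t}(1).
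\end{equation}
For $t\le t'$ and $F,G\in A$ we claim that
\begin{equation}\label{E:stable}
d(q_{F,t},q_{F,t'})\le\frac{[F]_{[t,t']}}H,\qquad
d(q_{F,t},q_{G,t})\le\frac{[F-G]_{W_F(t)}}H .
\end{equation}
The first inequality follows from $e_F(t,v)\le e_F(t',v)\le e_F(t,v+[F]_{[t,t']})$. For the second, let $\eta>[F-G]_{W_F(t)}$ and $v+\eta\le3H$. The triangle inequality gives $e_F(t,v)\le e_G(t,v+\eta)$. The point $s=e_F(t,v+\eta)$ either equals $1$ or satisfies $[F]_{[t,s]}=v+\eta$, and then $[G]_{[t,s]}>v$. In both cases $e_G(t,v)\le s$. This proves \eqref{E:stable}.

Define the weight of the point $t_i$ by
\begin{equation}\label{E:weight}
w^H_F(t_i)=\sup\big\{(1-L\,d(q_{F,t},q))_+:\ t\in[0,1],\ q\in\Q_N,\ \tau(q)=i\big\},
\end{equation}
with $\sup\emptyset=0$, and put $w_F^H=0$ outside $T_H$. The markers of the outline are the points of positive weight.

\begin{lemma}\label{L:weights}
Let $F,G\in A$ and let $I$ be a closed interval.
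\begin{enumerate}
\item[{\rm(i)}] If $[F]_I>3H$ and $|I\cap T_H|\le N$, then $w_F^H(a)=1$ for some $a\in I$.
\item[{\rm(ii)}] If $I$ contains every $H$-window of $F$ which contains $a$, then $w_F^H(a)-w_G^H(a)\le L[F-G]_I/H$.
\item[{\rm(iii)}] If $[F]_I\le H$, then $w_F^H$ is positive at $O(L^5)$ points of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t$ be the left endpoint of $I$. Then $W_F(t)\subset I$, so $q_{F,t}\in\Q_N$ by \eqref{E:inwindow}. Take $a=t_i$ with $i=\tau(q_{F,t})$.

For the other parts, suppose that $(t,q)$ gives a positive value in \eqref{E:weight}. Then $d(q_{F,t},q)<1/4$, so $q_{F,t}(0)\le q(1/4)\le i\le q(3/4)\le q_{F,t}(1)$. By \eqref{E:inwindow} we get $t_i\in W_F(t)$. Now (ii) follows from the second inequality in \eqref{E:stable}.

In (iii), all $t$ which contribute to the weight of a point of $I$ lie in one interval $I'$ with $[F]_{I'}\le4H$. By \eqref{E:add}, $I'$ can be divided into at most $(4L)^4+1$ intervals $K$ with $[F]_K\le H/L$. By \eqref{E:stable}, the functions $q$ which contribute together with some $t\in K$ form a set of diameter at most $3/L$. So each $K$ accounts for at most $L$ points.
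\end{proof}

We now define the embedding. Put $\bar w_F^H=\max\{w_F^H,w_F^{2H}\}$. For each triple $\gamma=(H,a,b)$ with $H\le\rho$, $a,b\in T_H\cup T_{2H}$ and $a\le b$, let
\begin{align*}
\theta_F(\gamma)&=\min\big\{\bar w_F^H(a),\ \bar w_F^H(b),\ (9-[F]_{[a,b]}/H)_+\big\},\\
\Phi_\gamma(F)&=\theta_F(\gamma)\cdot\big(H,\ F(b)-F(a)\big)\in\R^2 .
\end{align*}
Note that $|\Phi_\gamma(F)|\le10H$. The embedding is $F\mapsto(\Phi_\gamma(F)-\Phi_\gamma(0))_\gamma$. Fix distinct $F,G\in A$, and write $D=F-G$ and $\Delta_\gamma=|\Phi_\gamma(F)-\Phi_\gamma(G)|$. We shall prove that
\begin{equation}\label{E:goal}
\frac{E(D)}{\log\rho}\lesssim\sum_\gamma\Delta_\gamma^2\lesssim L^{12}(\log\rho)E(D).
\end{equation}
By Lemma~\ref{L:count} this gives $c_2(A)\lesssim L^6\log\rho$, which is the theorem.

For the upper estimate it suffices, by symmetry, to sum over those $\gamma=(H,a,b)$ for which $\theta_F(\gamma)\ge\theta_G(\gamma)$ and $\theta_F(\gamma)>0$. Let $U_\gamma=[a',b']\supset[a,b]$ be the largest interval with $[F]_{[a',a]}\le6H$ and $[F]_{[b,b']}\le6H$. Then $[F]_{U_\gamma}\le21H$, and $U_\gamma$ contains all $H$-windows and $2H$-windows of $F$ which contain $a$ or $b$. Lemma~\ref{L:weights}(ii) gives $\theta_F(\gamma)-\theta_G(\gamma)\le L[D]_{U_\gamma}/H$. Hence
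\[\Delta_\gamma\le10H(\theta_F(\gamma)-\theta_G(\gamma))+|D|_{[a,b]}\le11L[D]_{U_\gamma}.\]
Since also $\Delta_\gamma\le20H$, we have $\Delta_\gamma\lesssim L\min\{[D]_{U_\gamma},H\}$.

Fix $H$, and let $K$ range over the $H$-cells of $F$. By \eqref{E:add}, each $U_\gamma$ meets $O(1)$ cells. So if $U_\gamma$ meets $K$, then $a$ and $b$ lie within $O(1)$ cells of $K$. By Lemma~\ref{L:weights}(iii), there are $O(L^{10})$ such $\gamma$ for each $K$. Thus the triples under consideration with first entry $H$ contribute at most a constant times
\[L^{12}\sum_K\min\{[D]_K,H\}^2\lesssim
L^{12}\Big(\sum_{H/\rho\le h\le H}h^2m_h(D)+\frac{H^2}{\rho^2}\big(m_H(F)+1\big)\Big).\]
The last term accounts for the cells with $[D]_K<H/\rho$. Sum over $H\le\rho$. By Lemma~\ref{L:count} and \eqref{E:norm}, the total is $\lesssim L^{12}((\log\rho)E(D)+1)$. As $E(D)\ge1$, this is the upper estimate in \eqref{E:goal}.

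\subsection{The final step of the proof of Theorem~\ref{T:main}}

Write $[I]=\max\{[F]_I,[G]_I\}$. For each $h$ choose a packing $\mathcal P_h$ of $p_h(D)$ intervals with $|D|_I\ge h$. Call $I\in\mathcal P_h$ {\it good} if $[I]<4\rho h$ and $|I\cap T_H|\le N$ for all $H\ge h/32$.

An interval with more than $N$ points of $T_H$ has at least $N-1$ of them in its interior, and $|T_H\cap(0,1)|\le\sum_{P\in A}m_H(P)$. So the number of members of $\mathcal P_h$ which are not good is at most
\[m_{4\rho h}(F)+m_{4\rho h}(G)+\frac1{N-1}\sum_{H\ge h/32}\ \sum_{P\in A}m_H(P).\]
Multiply by $h^2$ and sum over $h$. By \eqref{E:norm} the result is at most $1/8+2^{11}n\rho^2/(N-1)=1/4$. Hence
\begin{equation}\label{E:good}
\sum_hh^2\,\big|\{I\in\mathcal P_h:I\text{ is good}\}\big|\ge\tfrac34E(D).
\end{equation}

Fix a good interval $I=[s,s']\in\mathcal P_h$. Put $H_0=h/32$ and choose $H_1$ with $4H_1\le[I]<8H_1$. Since $h/2\le[I]<2\rho$, we have $H_0\le H_1\le\rho$. Since $I$ is good, at most $\ell=\log\rho+5$ values of $H$ lie in $[H_0,H_1]$.

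For each such $H$, the interval $I$ has an initial and a final subinterval $K$ with $[K]=4H$. By Lemma~\ref{L:weights}(i), applied to $F$ or to $G$, these subintervals contain points $a_H$ and $b_H$, respectively, at which $\max\{w_F^H,w_G^H\}=1$. Consider the chain
\[a_{H_0},\ a_{2H_0},\ \dots,\ a_{H_1},\ b_{H_1},\ \dots,\ b_{2H_0},\ b_{H_0}.\]
The increments of $D$ on $[s,a_{H_0}]$ and $[b_{H_0},s']$ are each at most $8H_0=h/4$. So the absolute increments of $D$ over the links of the chain add up to at least $h/2$.

Assign height $H$ to the links $\{a_H,a_{2H}\}$ and $\{b_H,b_{2H}\}$, and height $H_1$ to the middle link. Let $\Delta_H(I)$ be the maximum of $\Delta_\gamma$ over $\gamma=(H,a,b)$ with $[a,b]\subset I$. We claim that a link $\{a,b\}$ of height $H$, with $a\le b$, satisfies
\[|D|_{[a,b]}\le32\Delta_H(I).\]
Both $[F]_{[a,b]}$ and $[G]_{[a,b]}$ are at most $8H$, so the claim is clear if $\Delta_H(I)\ge H/2$. Otherwise the triples $(H,a,a)$ and $(H,b,b)$ show that $\bar w_F^H$ and $\bar w_G^H$ differ by less than $1/2$ at $a$ and at $b$. At each of these points one of the two equals $1$. Thus $\theta_G(\gamma)>1/2$ for $\gamma=(H,a,b)$. Comparing both coordinates of $\Phi_\gamma(F)$ and $\Phi_\gamma(G)$, we get
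\[\theta_G(\gamma)|D|_{[a,b]}\le\Delta_\gamma+|\theta_F(\gamma)-\theta_G(\gamma)|\,|F|_{[a,b]}\le9\Delta_\gamma,\]
and the claim follows.

There are at most two links of each height, so $h\le128\sum_{H_0\le H\le H_1}\Delta_H(I)$. The terms with $\Delta_H(I)<h/(256\ell)$ contribute at most $h/2$ to the right-hand side. Therefore
\[h^2\le256\,h\sum\big\{\Delta_\gamma:\ \gamma=(H,a,b),\ [a,b]\subset I,\ h\le256\ell\Delta_\gamma\big\}.\]
Each $[a,b]$ lies in at most two members of $\mathcal P_h$. Summing over good $I$ and over $h$, and using \eqref{E:good}, we obtain
\[E(D)\lesssim\sum_\gamma\Delta_\gamma\sum_{h\le256\ell\Delta_\gamma}h\lesssim\ell\sum_\gamma\Delta_\gamma^2 .\]
This proves \eqref{E:goal} and Theorem~\ref{T:main}.\qed

\section{Proof of Corollary~\ref{C:graphs}}

Here $B_1,B_2,B_3$ depend only on $k$ and $\ep$. A set of diameter at most $r$ has at most $k^{r+1}$ points and aspect ratio at most $r$. By Theorem~\ref{T:main}, its Euclidean distortion is at most $\kappa(r)=B_1D(\log r)^{1+\ep}$. This is (a).

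For the other parts we use the following consequence of \cite{CCGGP98} and \cite{JL84}. For $r>0$, an $m$-point subset of Hilbert space has a random partition into sets of diameter at most $r$ which separates any $x,y$ with probability $O(\sqrt{\log m}\,\|x-y\|/r)$.

Apply this to a noncontracting embedding of a subset of $\Gamma$ of diameter at most $2r$. We get a random partition of it into sets of diameter at most $r$ which separates adjacent vertices with probability at most $B_2\kappa(r)/\sqrt r$. Now let $S\subset\Gamma$ be finite and $r\ge2$. Refine successively at the scales $2^jr$, with $j$ decreasing to $0$, and add the probabilities. The result is a random partition of $S$ into sets of diameter at most $r$ such that
\begin{equation}\label{E:cut}
\mathbb P(x,y\text{ are separated})\le B_3\kappa(r)/\sqrt r\qquad\text{for adjacent }x,y\in S .
\end{equation}

For (c) we may assume that $g\ge8$. Take $S=\Gamma$ and $r=g/4$. Each part lies in a ball which induces a tree. So fewer than $|\Gamma|$ edges lie within parts, while there are at least $3|\Gamma|/2$ edges. Hence the right-hand side of \eqref{E:cut} is at least $1/3$, which gives (c).

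For (b), recall that the Gaussian kernel is positive definite. So for $s>0$ there is a map $\Theta_s:\ell_2\to\ell_2$ with
\begin{equation}\label{E:gauss}
\langle\Theta_sx,\Theta_sy\rangle=s^2\exp(-\|x-y\|^2/2s^2).
\end{equation}
It satisfies $\frac12\min\{\|x-y\|,s\}\le\|\Theta_sx-\Theta_sy\|\le\|x-y\|$. Let $S$ be a ball centered at a fixed vertex $o$. Let $s=2^j$, $j\ge1$, and take the random partition with $r=s^5$. On each part, compose $\Theta_s$ with a $1$-Lipschitz embedding of distortion at most $\kappa(r)$, using orthogonal copies of $\ell_2$ for different parts. This defines $\psi_j:S\to L_2(\mathbb P;\ell_2)$.

By \eqref{E:cut}, adjacent vertices satisfy $\|\psi_j(x)-\psi_j(y)\|^2\le1+2B_3\kappa(s^5)s^{-1/2}$, which is bounded independently of $j$ and $S$. If $d_\Gamma(x,y)\ge s$, then $\|\psi_j(x)-\psi_j(y)\|\ge s/(2\kappa(s^5))$. Form the map
\[\bigoplus_{j\ge1}j^{-1/2-\ep}\big(\psi_j-\psi_j(o)\big)\]
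and pass to an ultralimit as $S$ exhausts $\Gamma$. The limit has bounded increments along edges, so it is Lipschitz. After rescaling it satisfies (b) with $2\ep$ in place of $\ep$.\qed

\section{Proof of Theorem~\ref{T:girth}}

One implication is the argument of \cite{LMN02}. A superreflexive space has Markov type $p$ for some $p>1$ \cite{NPSS06}. On a graph of minimum degree at least $3$ and girth $g$, the stationary random walk has expected displacement at least $t/3$ at times $t<g/2$. So the distortion is $\Omega(g^{1-1/p})$.

Now let $X$ be nonsuperreflexive. Fix an integer $g\ge400$ and put $r=g^2$. We first construct a graph which embeds well up to distance $r$. Then we glue copies of it to a net of a convex body, which determines the geometry at large distances.

\subsection{Step 1}

We use two known facts. First, there is a norm on $c_{00}$, finitely representable in $X$, which is unchanged when zeros are inserted and does not increase when two adjacent entries are replaced by their sum (\cite{BS75}; see \cite[Section 2.1]{OAI26}). Second, for every finite ordered set $P$ there is a finitely supported distribution on strictly increasing maps $\theta:P\to\mathbb N$ such that, for any $P',P''\subset P$ of equal size, the laws of $\theta(P')$ and $\theta(P'')$ are at total variation distance less than $1/10$ \cite[Section 3.1]{OAI26}. The construction below follows \cite{OAI26}, with a graph in place of a Markov chain.

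\begin{proposition}\label{P:local}
There are a finite connected graph $\Lambda$ of minimum degree at least $3$ and a map $f:\Lambda\to c_{00}$ such that $\ell/4\le\|f(x)-f(y)\|\le\ell$ whenever $x,y$ are joined by a nonbacktracking path of length $\ell\le r$. In particular, $\Lambda$ has girth greater than $r$.
\end{proposition}

\begin{proof}
We norm a finitely supported signed measure on $\R$ by listing its masses in order. Let $s$ range over the three generators of a free group and their inverses. Choose disjoint intervals $[\alpha_s,\beta_s]\subset(0,1)$ and put $A_s=[\alpha_s,\beta_s)+\Z$. Let each generator $s$ act on $\R$ as an increasing homeomorphism which commutes with integer translations and maps $[\beta_{s^{-1}},\alpha_{s^{-1}}+1]$ onto $[\alpha_s,\beta_s]$. Then all six letters satisfy $s(\R\setminus A_{s^{-1}})=A_s$ and move points by less than $2$. The induced action on measures is isometric. Define $b$ by the rule $b(ww')=b(w)+wb(w')$ and the values
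\[b(s)=\sum_{j=0}^{8r-1}(\delta_{\alpha_s+j}-\delta_{\beta_s+j})\]
on the generators. Let $\phi$ be the norm of $(1,-1,\dots,1,-1)$, with $4r$ pairs. Then $\|b(s)\|\le2\phi$ for every letter.

On $[2,8r-2]$ the distribution function of $b(s)$ is $1_{A_s}$ for a generator and $1_{A_s}-1$ for the inverse of a generator. Let $w=s_1\cdots s_\ell$ be reduced, $1\le\ell\le r$. On $[2r,6r]$ the distribution function of $b(w)$ equals, up to an additive constant,
\[\sum_{i=1}^\ell1_{A_{s_i}}\big((s_1\cdots s_{i-1})^{-1}y\big).\]
Since $w$ is reduced, every term is $0$ for $y\in\Z$ and every term is $1$ for $y\in w(0)+\Z$. Merging adjacent masses therefore turns $b(w)$ into $(v,\ell,-\ell,\dots,\ell,-\ell,-v)$, with $4r$ inner pairs, and further into $(v,-v)$. The triangle inequality gives $\ell\phi\le2\|b(w)\|$. Thus $\ell\phi/2\le\|b(w)\|\le2\ell\phi$.

Let $P$ be the union of the supports of the measures $wb(s)$ with $|w|\le r$. Apply the second fact, approximating the probabilities by rational numbers. We get a finite family $(\theta_x)_{x\in\Omega}$ of increasing maps $P\to\{1,\dots,m\}$ and, for each generator $s$, an injection $\pi_s$ from at least $9/10$ of $\Omega$ into $\Omega$, such that
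\[\theta_{\pi_sx}(p)=\theta_x(sp)\qquad\text{whenever }p,sp\in P .\]
Let $Q$ be a cube in $\Z^m\subset c_{00}$. On $\Omega\times Q$ draw an edge labelled $s$ from $(x,z)$ to $(\pi_sx,z+\theta_xb(s))$ whenever the latter is defined and lies in $\Omega\times Q$. Here $\theta_xb(s)$ is the image measure. A nonbacktracking path of length $\ell\le r$ starting at $(x,z)$ spells a reduced word $w$, and by the choice of $P$ it changes $z$ by $\theta_xb(w)$. So $f(x,z)=z/(2\phi)$ satisfies the required inequalities. In particular there are no loops or multiple edges.

If $Q$ is large, the number of edges exceeds twice the number of vertices. Repeatedly deleting vertices of degree at most $2$ therefore leaves a nonempty graph. Let $\Lambda$ be one of its components.
\end{proof}

\subsection{Step 2}

As in \cite{AGS12,Ost12}, we replace $\Lambda$ by its $\Z_2$-homology cover. Its vertices are the pairs $(x,S)$, where $S$ is the set of edges used an odd number of times by some walk from a base vertex to $x$. Edges correspond to extending a walk by one step. Proposition~\ref{P:local} remains true for the cover and the lift of $f$.

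If $|S\triangle S'|\le r$, then $S\triangle S'$ is a forest whose set of vertices of odd degree is $\{x\}\triangle\{x'\}$. It is therefore a path from $x$ to $x'$, and the distance between $(x,S)$ and $(x',S')$ is at most $|S\triangle S'|$. Using \eqref{E:gauss}, put $u(x,S)=\Theta_g(1_S)/g$. From now on $\Lambda$ denotes the cover. We have obtained a $(1/g)$-Lipschitz map $u$ from $\Lambda$ to the unit sphere of $\ell_2$ such that
\begin{equation}\label{E:angle}
\langle u(x),u(y)\rangle\le e^{-1/2}\qquad\text{if }d_\Lambda(x,y)>r .
\end{equation}

\subsection{The final step of the proof of Theorem~\ref{T:girth}}

Choose $o,o'\in\Lambda$ at distance $200g$ and a maximal $200g$-separated set $\mathcal N\subset\Lambda$ containing them. We may assume that $f(o)=0$. Let $V$ be the span of $f(\Lambda)$, and let $K$ be the ball of radius $M=2\max\|f\|$ about $0$ in $V\oplus_\infty\R$. For $z=(y,t)\in K$ put
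\[f_z(x)=\big(y+f(x)-\|f(x)\|v,\ t\pm\|f(x)\|\big).\]
Here $v=y/\|y\|$ if $\|y\|\ge M/2$ and $v=0$ otherwise, and the sign is $-$ for $t\ge0$ and $+$ for $t<0$. Then $f_z(o)=z$ and $f_z(\Lambda)\subset K$. Distances between the values of $f_z$ and between the corresponding values of $f$ differ by a factor of at most $2$.

Let $Z$ be a maximal $g$-separated subset of $K$. For each ordered pair $z,z'\in Z$ with $\|z-z'\|\le3g$, including $z=z'$, take a copy $\Lambda_{z,z'}$ of $\Lambda$. In this copy put $\zeta(o)=z'$. For every other $p\in\mathcal N$, let $\zeta(p)$ be a point of $Z$ within distance $g$ of $f_z(p)$, chosen independently of $z'$. Let $\Gamma$ be obtained from all the copies by identifying each $p\in\mathcal N$ with $\zeta(p)\in Z$.

The graph $\Gamma$ is finite and has minimum degree at least $3$. Its girth is at least $200g$, because every cycle contains either a cycle of one copy or a path between distinct points of $\mathcal N$ in one copy. The copies $\Lambda_{z,z}$ and $\Lambda_{z,z'}$ share the vertex $\zeta(o')$, so $d_\Gamma(z,z')\le400g$ when $\|z-z'\|\le3g$. Following a segment in the convex set $K$ in steps of length at most $g$, we deduce that $\Gamma$ is connected and
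\begin{equation}\label{E:hubs}
d_\Gamma(z,z')\le800\|z-z'\|\qquad(z,z'\in Z).
\end{equation}

On the copy $\Lambda_{z,z'}$ define
\begin{align*}
\varphi(x)&=f_z(x)+\sum_{p\in\mathcal N}\Big(1-\frac{d_\Lambda(x,p)}{100g}\Big)_+\big(\zeta(p)-f_z(p)\big),\\
\psi(x)&=\min\{d_\Lambda(x,\mathcal N),g\}\,u(x),
\end{align*}
where different copies use orthogonal Hilbert spaces. On $Z$ the map $\varphi$ is the identity and $\psi$ vanishes, so both maps are well defined on $\Gamma$. Along an edge the sum in the definition of $\varphi$ changes by at most $6/100<1/16$. Hence $\varphi$ is $3$-Lipschitz. The map $\psi$ is $2$-Lipschitz.

Let $x,y\in\Gamma$ and $\delta=\|\varphi(x)-\varphi(y)\|+\|\psi(x)-\psi(y)\|$. If $x,y$ come from one copy and $d_\Lambda(x,y)\le r$, then $\delta\ge(\frac18-\frac1{16})d_\Lambda(x,y)\ge d_\Gamma(x,y)/16$. Otherwise \eqref{E:angle} or orthogonality gives $\|\psi(x)\|,\|\psi(y)\|\le2\delta$. Every vertex is within distance $200g$ of $\mathcal N$, so there are $z,z'\in Z$ with $d_\Gamma(x,z),d_\Gamma(y,z')\le400\delta$. Since $\varphi$ is $3$-Lipschitz, $\|z-z'\|\lesssim\delta$, and \eqref{E:hubs} gives $d_\Gamma(x,y)\lesssim\delta$.

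Thus $(\varphi,\psi)$ embeds $\Gamma$ with absolute distortion into $V\oplus\ell_2^j$ for some $j$. Embed $V$ into $X$ with distortion $2$, and choose finitely many norm-one functionals which norm its image up to a factor $2$. By Dvoretzky's theorem their common kernel contains a $2$-isomorphic copy of $\ell_2^j$. So $V\oplus\ell_2^j$, and with it $\Gamma$, embeds into $X$ with absolute distortion.\qed

\begin{small}
\begin{thebibliography}{CCGGP98}

\bibitem[AGS12]{AGS12} G.~Arzhantseva, E.~Guentner, J.~\v Spakula, Coarse non-amenability and coarse embeddings, {\it Geom. Funct. Anal.} 22 (2012).

\bibitem[Bou85]{Bou85} J.~Bourgain, On Lipschitz embedding of finite metric spaces in Hilbert space, {\it Israel J. Math.} 52 (1985).

\bibitem[Bou86]{Bou86} J.~Bourgain, The metrical interpretation of superreflexivity in Banach spaces, {\it Israel J. Math.} 56 (1986).

\bibitem[BS75]{BS75} A.~Brunel, L.~Sucheston, On $J$-convexity and some ergodic super-properties of Banach spaces, {\it Trans. Amer. Math. Soc.} 204 (1975).

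\bibitem[BNSV15]{BNSV15} M.~Bun, K.~Nissim, U.~Stemmer, S.~Vadhan, Differentially private release and learning of threshold functions, FOCS 2015; arXiv:1504.07553.

\bibitem[CNR24]{CNR24} A.~Chang, A.~Naor, K.~Ren, Random zero sets with local growth guarantees, preprint, 2024.

\bibitem[CCGGP98]{CCGGP98} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha, S.~Plotkin, Approximating a finite metric by a small number of tree metrics, FOCS 1998.

\bibitem[CK10]{CK10} J.~Cheeger, B.~Kleiner, Differentiating maps into $L^1$, and the geometry of BV functions, {\it Ann. of Math.} 171 (2010).

\bibitem[GRR26]{GRR26} C.~Gartland, B.~Randrianantoanina, N.~L.~Randrianarivony, Nonlinear type and metric embeddings of lamplighter spaces, arXiv:2603.29011.

\bibitem[GNS12]{GNS12} O.~Giladi, A.~Naor, G.~Schechtman, Bourgain's discretization theorem, {\it Ann. Fac. Sci. Toulouse Math.} 21 (2012).

\bibitem[GK04]{GK04} E.~Guentner, J.~Kaminker, Exactness and uniform embeddability of discrete groups, {\it J. London Math. Soc.} 70 (2004).

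\bibitem[JL84]{JL84} W.~B.~Johnson, J.~Lindenstrauss, Extensions of Lipschitz mappings into a Hilbert space, {\it Contemp. Math.} 26 (1984).

\bibitem[JS09]{JS09} W.~B.~Johnson, G.~Schechtman, Diamond graphs and super-reflexivity, {\it J. Topol. Anal.} 1 (2009).

\bibitem[Kal07]{Kal07} N.~J.~Kalton, Coarse and uniform embeddings into reflexive spaces, {\it Q. J. Math.} 58 (2007).

\bibitem[KP70]{KP70} S.~Kwapie\'n, A.~Pe\l czy\'nski, The main triangle projection in matrix spaces and its applications, {\it Studia Math.} 34 (1970).

\bibitem[LMN02]{LMN02} N.~Linial, A.~Magen, A.~Naor, Girth and Euclidean distortion, {\it Geom. Funct. Anal.} 12 (2002).

\bibitem[NP08]{NP08} A.~Naor, Y.~Peres, Embeddings of discrete groups and the speed of random walks, {\it Int. Math. Res. Not.} (2008).

\bibitem[NPSS06]{NPSS06} A.~Naor, Y.~Peres, O.~Schramm, S.~Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, {\it Duke Math. J.} 134 (2006).

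\bibitem[OAI26]{OAI26} OpenAI, Nontrivial Markov type forces superreflexivity, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ost12]{Ost12} M.~I.~Ostrovskii, Low-distortion embeddings of graphs with large girth, {\it J. Funct. Anal.} 262 (2012).

\bibitem[Ost13]{Ost13} M.~I.~Ostrovskii, Test-space characterizations of some classes of Banach spaces, arXiv:1112.3086.

\bibitem[Ost14]{Ost14} M.~I.~Ostrovskii, Metric characterizations of superreflexivity in terms of word hyperbolic groups and finite graphs, arXiv:1312.4627.

\bibitem[Ost16]{Ost16} M.~I.~Ostrovskii, Metric characterizations of some classes of Banach spaces, arXiv:1411.3366.

\bibitem[OR17]{OR17} M.~I.~Ostrovskii, B.~Randrianantoanina, A new approach to low-distortion embeddings of finite metric spaces into non-superreflexive Banach spaces, {\it J. Funct. Anal.} 273 (2017).

\bibitem[OR18]{OR18} M.~I.~Ostrovskii, B.~Randrianantoanina, A characterization of superreflexivity through embeddings of lamplighter groups, arXiv:1807.06692.

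\bibitem[PX87]{PX87} G.~Pisier, Q.~Xu, Random series in the real interpolation spaces between the spaces $v_p$, Lecture Notes in Math. 1267, Springer, 1987.

\end{thebibliography}
\end{small}

\end{document}
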